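\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\sd}{\mathbin{\triangle}}

\title[Holographic entropy and pseudolines]{Facets of the holographic entropy cone from arrangements of pseudolines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{holographic entropy cone, minimum cut, pseudoline arrangement}

\begin{document}

\begin{abstract}
We attach an explicit facet of the holographic entropy cone to every simple, totally cyclic arrangement of oriented pseudolines. It follows that the cone for $N\ge 2$ parties has a facet which does not come from fewer parties if and only if $N\neq 4$.
\end{abstract}

\maketitle

\section*{Introduction}

The Ryu--Takayanagi formula expresses entanglement entropies as minimal areas. By [BNOSSW], the resulting entropies are exactly the minimum cuts of graphs. Let $E$ be a set of $N+1$ elements, the $N$ parties and the purifier. Take a finite graph with vertex set $V\supset E$ and non-negative edge weights. For $W\subset V$, let $c(W)$ be the total weight of the edges with exactly one end in $W$, and put
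\[
S(I)=\min\{c(W)\,;\ W\cap E=I\}\qquad (I\subset E).
\]
The functions $S$ so obtained form a polyhedral cone $H_N$, the \emph{holographic entropy cone}, in the vector space
\[
\mathcal V=\{S:2^E\to\mathbb R\,;\ S(\emptyset)=0,\ S(I)=S(E\setminus I)\}.
\]
For example, subadditivity $S(1)+S(2)\ge S(12)$ gives a facet of $H_2$, and monogamy of mutual information ([HHM])
\[
S(12)+S(13)+S(23)\ge S(1)+S(2)+S(3)+S(123)
\]
gives a facet of $H_3$.

An inequality is a \emph{lift} if it is obtained from one for fewer parties by merging, that is, by substituting $\pi^{-1}(I')$ for each $I'\subset E'$, where $\pi:E\to E'$ is surjective but not injective. Every facet of $H_4$ is a lift ([BNOSSW]). The cone $H_5$ was determined in [HC], and many new facets of $H_6$ were found by computer in [HHJ]. For general $N$, one has the cyclic inequalities of [BNOSSW] and the toric and projective plane inequalities of [CSWZ], which are facets by [CLY]. All these families have $N$ odd, and give only lifts when $N$ is even (cf.\ [HL, \S2.2]). To our knowledge, no facet other than a lift was known for any even $N\ge 8$.

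We determine the values of $N$ for which new facets appear. For this we construct a much larger family of facets.

By an \emph{arrangement} we mean a family of piecewise smooth simple closed curves $\ell_i$ ($i\in E$) on the $2$-sphere with the following properties: each is invariant under the antipodal map, any two meet in exactly two points and cross there, and no three have a common point. Their images in $\RP$ are pseudolines. For each $i$, one of the two open discs bounded by $\ell_i$ is chosen and denoted by $U_i$; the other is $-U_i$. Vectors $v_i\in\mathbb R^3$ in general position (any three are independent) give the arrangement of great circles with $U_i=\{x\,;\ \langle x,v_i\rangle>0\}$. A non-empty set $J\subset E$ is \emph{acyclic} if $\bigcap_{i\in J}U_i\ne\emptyset$. The arrangement is \emph{totally cyclic} if $E$ is not acyclic.

The curves cut the sphere into polygons, the \emph{cells}. The \emph{label} of a cell $C$ is $I(C)=\{i\,;\ C\subset U_i\}$. A side of $C$ lying on $\ell_i$ is \emph{descending} if $i\in I(C)$, and \emph{ascending} otherwise. Let $2s(C)$ be the number of corners of $C$ at which sides of different kinds meet. We call $C$ a \emph{minimum} if all its sides are ascending, and a \emph{maximum} if all are descending. The antipodal cell satisfies $s(-C)=s(C)$ and $I(-C)=E\setminus I(C)$.

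\begin{theorem}\label{main}
\textup{(1)} For every totally cyclic arrangement indexed by $E$, the inequality
\begin{equation}\tag{$*$}
\sum_{\{C,-C\},\ s(C)\ge 2}(s(C)-1)\,S(I(C))\ \ge\ \sum_{M\text{ a minimum}}S(I(M))
\end{equation}
holds on $H_N$ and defines a facet of $H_N$.

\textup{(2)} For every $N\ge5$, there is such an arrangement of great circles for which $(*)$ is not a lift. Consequently, for $N\ge2$, the cone $H_N$ has a facet which is not a lift if and only if $N\ne4$.

\textup{(3)} For $N\ge10$, the inequalities $(*)$ give at least $2^{k^2}$ distinct facets of $H_N$, where $k=\lfloor (N+2)/6\rfloor$.
\end{theorem}

The families of [BNOSSW] and [CSWZ], with all their lifts and relabelings, give $2^{O(N\log N)}$ facets. So most of the facets in (3) lie outside these families when $N$ is large. Theorem~\ref{main} does not give a complete list of the facets of $H_N$.

The inequality $(*)$ compares saddles with extrema, and the number $1-s(C)$ behaves like a Morse index (Lemma~\ref{euler}). The closest earlier result is the projective plane inequality of Czech, Shuai, Wang and Zhang [CSWZ], which belongs to one symmetric tessellation of $\RP$ for each odd $N$ (cf.\ Example~\ref{ex}). We use the method of proof by contraction from [BNOSSW]. From [CSWZ] we take the idea of encoding a vertex of the graph by a system of loops and of changing one term of the right-hand side for each loop. Star graphs were used to prove the facet property in [CLY]. The new ingredients are the rule $(*)$, a surgery estimate which needs no symmetry (Lemma~\ref{surgery}), and the description of $(*)$ by acyclic sets, which makes the facet property easy to check (Theorem~\ref{facet}).

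\section{Proof of the main theorem}

We fix a totally cyclic arrangement, and use the following standard facts ([BLSWZ, Chapters 5 and 6]). If one of the two open sides is chosen for each curve of a non-empty subfamily, then the intersection of these sides is either empty or the interior of a closed disc. It is non-empty if the subfamily has at most three members. In particular, $\#E\ge4$, and a cell is determined by its label.

No cell has the label $\emptyset$ or $E$, because $E$ is not acyclic. The closures of $C$ and $-C$ are disjoint, because a common point would lie on all the curves. Thus the closure of each cell embeds into $\RP$. The four cells around a point of $\ell_i\cap\ell_j$ have labels of the form
\[
I,\quad I\cup\{i\},\quad I\cup\{i,j\},\quad I\cup\{j\}
\]
in cyclic order. We call the first the \emph{bottom} and the third the \emph{top} cell at that point.

Order the cells by inclusion of labels. A \emph{down-set} is a set of cells which contains, with any cell, all smaller ones. The cells with $s(C)=0$ are the minima and their antipodes, the maxima. So $(*)$ is the inequality $Q(S)\ge0$, where
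\[
Q(S)=\frac12\sum_C(s(C)-1)\,S(I(C)).
\]
For non-empty $J\subset E$, define $g_J\in\mathcal V$ by $g_J(I)=1$ if both $I$ and $E\setminus I$ meet $J$, and $g_J(I)=0$ otherwise. We first compute $Q$ on these functions.

\begin{lemma}\label{euler}
The functions $g_J$ span $\mathcal V$. We have $Q(g_J)=0$ if $J$ is acyclic, and $Q(g_J)=-1$ otherwise.
\end{lemma}

\begin{proof}
Write $[\,\cdot\,]$ for the indicator of a statement. Then
\[
g_J(I)=1-[J\subset I]-[J\cap I=\emptyset].
\]
By M\"obius inversion, any $S\in\mathcal V$ can be written as $S(I)=\sum_{J\neq\emptyset}m_J[J\subset I]$, and $\sum m_J=S(E)=0$. Averaging this expression over $I$ and $E\setminus I$ gives $S=-\frac12\sum m_Jg_J$.

Assign each edge of the arrangement to the smaller of its two cells, and each vertex to its bottom cell. A cell $C$ then receives its ascending sides and the corners between two ascending sides. Together with the open cell itself, these contribute $1-s(C)$ to the Euler characteristic. If $D$ is a down-set, the union $|D|$ of its closed cells consists exactly of the cells of $D$ and of the edges and vertices assigned to them. Hence
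\[
\chi(|D|)=\sum_{C\in D}(1-s(C)).
\]
For the set of all cells, this sum is $2$. For $D=\{C\,;\ I(C)\cap J=\emptyset\}$, the set $|D|$ is the closure of $\bigcap_{i\in J}(-U_i)$. So the sum is $a(J)$, where $a(J)=1$ if $J$ is acyclic and $a(J)=0$ otherwise. By antipodal symmetry, the sum over the cells with $J\subset I(C)$ is also $a(J)$. Therefore $Q(g_J)=\frac12(-2+2a(J))=a(J)-1$.
\end{proof}

An \emph{odd curve} is a finite disjoint union $\gamma$ of piecewise smooth simple closed curves in $\RP$ whose class in $H_1(\RP,\mathbb Z/2)$ is non-zero. Since any two one-sided curves meet, exactly one component of $\gamma$ is one-sided. The connected components of $\RP\setminus\gamma$ are called \emph{regions}. Just one region borders on the one-sided component, because the boundary of a M\"obius band is connected. We call it the \emph{outer region}, and call the other regions \emph{islands}.

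For a finite totally ordered set $Z\subset\RP\setminus\gamma$, we define $P(\gamma,Z)\subset Z$ by taking the first point of $Z$ in each island which meets $Z$.

\begin{lemma}\label{surgery}
Let $B\subset\RP$ be a closed disc disjoint from $Z$, and let $p_1,\dots,p_{2s}$ $(s\ge1)$ be points of $\partial B$ in cyclic order. Let $\gamma$ and $\gamma'$ be odd curves which agree outside $B$. Assume that $\gamma\cap B$ consists of $s$ arcs $p_1p_2,\ p_3p_4,\dots,\ p_{2s-1}p_{2s}$, and that $\gamma'\cap B$ consists of $s$ arcs $p_2p_3,\ p_4p_5,\dots,\ p_{2s}p_1$. Then
\[
\#\bigl(P(\gamma,Z)\sd P(\gamma',Z)\bigr)\le s-1.
\]
\end{lemma}

\begin{proof}
An isotopy supported in $B$ does not change $P$. For $1\le t\le s$, let $\gamma_t$ be the curve which agrees with $\gamma$ outside $B$ and has the disjoint arcs
\[
p_1p_{2t},\qquad p_{2j}p_{2j+1}\quad(1\le j<t),\qquad p_{2j-1}p_{2j}\quad(t<j\le s)
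\]
in $B$. These curves are odd, and $\gamma_1=\gamma$ and $\gamma_s=\gamma'$ up to isotopy. Two consecutive ones are, up to isotopy, the two smoothings of a curve $\gamma_0$ with a single crossing, which lies in $B$. It is enough to show that the sets $P$ of these two smoothings differ in at most one point.

Let $b_1,b_2,b_3,b_4$ be the half-branches at the crossing in cyclic order, and let $q_{12},q_{23},q_{34},q_{41}$ be the sectors between them. The component of $\gamma_0$ through the crossing consists of two loops $\lambda$ and $\lambda'$. Suppose that $\lambda$ joins opposite half-branches. Then $\lambda$ and $\lambda'$ cross exactly once, so both are one-sided. The other components of $\gamma_0$ miss $\lambda$, so they are two-sided. The class of $\gamma_0$ is then zero, a contradiction.

We may therefore assume that $\lambda$ joins $b_1$ to $b_2$ and that $\lambda'$ joins $b_3$ to $b_4$. One smoothing $\gamma^+$ makes the two loops disjoint and connects $q_{23}$ with $q_{41}$. The other smoothing $\gamma^-$ unites the two loops and connects $q_{12}$ with $q_{34}$. As the loops are disjoint in $\gamma^+$, one of them, say $\lambda$, is two-sided. Following $\lambda$ on the side away from $q_{12}$, we pass from $q_{41}$ to $q_{23}$ without meeting $\gamma_0$. Hence the regions of $\gamma^+$ induce the same partition of $Z$ as those of $\gamma_0$. The partition for $\gamma^-$ is obtained from it by uniting at most two regions.

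The one-sided components of $\gamma^+$ and $\gamma^-$ have an arc in common. Indeed, either they are the same component away from the crossing, or they are $\lambda'$ and the union of the two loops, respectively. A region of $\gamma_0$ along this arc thus belongs to the outer region of both smoothings.

So in passing from $\gamma^+$ to $\gamma^-$, either nothing is united, or two islands are united into an island, or one island is united with the outer region. In each case $P$ loses at most one point and gains none.
\end{proof}

A \emph{half} is a down-set which contains exactly one cell of each antipodal pair. For example, $D_i=\{C\,;\ i\notin I(C)\}$ is a half for each $i\in E$.

\begin{lemma}\label{contraction}
One can assign to each half $D$ a set $F(D)$ of minima so that the following hold.

\textup{(1)} $F(D_i)$ is the set of the minima $M$ with $i\notin I(M)$.

\textup{(2)} For any two halves $D$ and $D'$,
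\[
\#\bigl(F(D)\sd F(D')\bigr)\le\sum_{C\in D\setminus D'}\max\{s(C)-1,0\}.
\]
\end{lemma}

\begin{proof}
Let $C$ be a maximal element of a half $D$, and put $D^C=(D\setminus\{C\})\cup\{-C\}$. We claim that $D^C$ is a half. The set $D\setminus\{C\}$ is a down-set. If $C'<-C$, then $-C'>C$, so $-C'\notin D$ and $C'\in D$. Moreover $C'\ne C$, because $I(C)\neq\emptyset$. This proves the claim. We call the passage from $D$ to $D^C$ a \emph{flip}.

If $D'\ne D$ is another half, a maximal element of $D\setminus D'$ is maximal in $D$, since $D'$ is a down-set. So we can pass from $D$ to $D'$ by flipping each cell of $D\setminus D'$ exactly once. It is therefore enough to verify (2) for a single flip.

Let $\gamma(D)\subset\RP$ be the image of the union of the edges which separate a cell of $D$ from a cell not in $D$. This union is antipodally invariant. Among the four cells at a vertex, a down-set cannot contain exactly two opposite ones. So $\gamma(D)$ is a disjoint union of simple closed curves. A flip of $C$ adds the boundary of $C$ to $\gamma(D)$ modulo $2$, and $\gamma(D_i)$ is the one-sided curve $\ell_i/\pm$. Hence $\gamma(D)$ is always an odd curve.

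Fix a total order on the minima, and mark one point in the image in $\RP$ of each minimum. We identify the minima with their marked points. Let $Z(D)$ be the set of the minima which belong to $D$, and define
\[
F(D)=Z(D)\setminus P(\gamma(D),Z(D)).
\]
The curve $\gamma(D_i)$ has no islands, so (1) holds.

Consider a flip of $C$. The cells smaller than $C$ belong to $D$, and the larger ones do not. Thus $\gamma(D)$ contains the ascending sides of $C$ and not the descending ones, and the opposite is true for $\gamma(D^C)$. At each corner of $C$ there are two further edges.
\begin{itemize}
\item Between two ascending sides, $C$ is the bottom cell and the other three cells are outside $D$. Neither further edge lies on the curve.
\item Between two descending sides, $C$ is the top cell and the other three cells are in $D$. Again neither further edge lies on the curve.
\item Between sides of different kinds, the bottom cell is in $D$ and the top cell is not. Exactly one of the further edges lies on the curve.
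\end{itemize}

Assume that $s(C)\ge1$. Then $Z(D)=Z(D^C)$. By the above description, $\gamma(D)$ and $\gamma(D^C)$ satisfy the assumptions of Lemma~\ref{surgery} with $s=s(C)$, where $B$ is a thin disc neighborhood of the closure of $C$. So $F$ changes in at most $s(C)-1$ elements.

Assume that $C$ is a minimum. Then $C$ itself is an island of $\gamma(D)$ with just one marked point, so $C\notin F(D)$. The flip removes the boundary of this island from the curve, and removes its marked point from $Z(D)$. It does not affect the distribution of the other marked points among the outer region and the other islands. Hence $F(D^C)=F(D)$.

If $C$ is a maximum, the inverse flip is the flip of the minimum $-C$. So again $F(D^C)=F(D)$.
\end{proof}

\begin{theorem}\label{valid}
The inequality $(*)$ holds for every $S\in H_N$.
\end{theorem}

\begin{proof}
The function $S$ depends continuously on the weights. So we may assume that the graph is complete, and that its weights $c_{yz}$ are positive and linearly independent over $\mathbb Q$. Then the minimum defining $S(I)$ is attained at a unique set $W(I)$, and $W(E\setminus I)=V\setminus W(I)$. If $I\subset I'$, then the inequality
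\[
c(W\cap W')+c(W\cup W')\le c(W)+c(W')
\]
for $W=W(I)$ and $W'=W(I')$, together with uniqueness, gives $W(I)\subset W(I')$. Therefore
\[
D_y=\{C\,;\ y\notin W(I(C))\}
\]
is a half for every $y\in V$. For $y=i\in E$, it is the half $D_i$ defined above.

For each minimum $M$, put $W_M=\{y\in V\,;\ M\notin F(D_y)\}$. By Lemma~\ref{contraction}~(1), we have $W_M\cap E=I(M)$. By Lemma~\ref{contraction}~(2),
\begin{align*}
\sum_MS(I(M))\le\sum_Mc(W_M)
&=\sum_{\{y,z\}}c_{yz}\,\#\bigl(F(D_y)\sd F(D_z)\bigr)\\
&\le\sum_{\{y,z\}}c_{yz}\sum_{C\in D_y\setminus D_z}\max\{s(C)-1,0\}.
\end{align*}
An antipodal pair $\{C,-C\}$ has one member in $D_y\setminus D_z$ if $W(I(C))$ separates $y$ from $z$, and none otherwise. Since $c(W(I(C)))=S(I(C))$, the last expression is the left-hand side of $(*)$.
\end{proof}

\begin{theorem}\label{facet}
The set $\{S\in H_N\,;\ Q(S)=0\}$ is a facet of $H_N$.
\end{theorem}

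\begin{proof}
For $j\neq k$, the function $g_{\{j,k\}}$ is the cut function of a single edge. It lies in the given face by Lemma~\ref{euler}, since every pair is acyclic.

Let $\#J\ge2$ and $k\notin J$. Consider the star whose center is joined to each $j\in J$ with weight $1$, and to $k$ with weight $\#J-2$. If $k\notin I$ and $r=\#(I\cap J)$, its minimum cut is $\min\{r,\ 2\#J-2-r\}$. This equals $r$ if $J\not\subset I$, and $r-2$ if $J\subset I$. So the cut function of the star is
\[
S_{J,k}=\sum_{j\in J}g_{\{j,k\}}-2\bigl(g_{J\cup\{k\}}-g_J\bigr).
\]
By Lemma~\ref{euler}, we have $Q(S_{J,k})=2$ if $J$ is acyclic and $J\cup\{k\}$ is not, and $Q(S_{J,k})=0$ in all other cases. The first case occurs, because $E$ is not acyclic. Hence the face is proper.

Let $Q'$ be a linear form on $\mathcal V$ which vanishes on the face. Then $Q'(g_J)=0$ for $\#J\le2$. Also $Q'(g_{J\cup\{k\}})=Q'(g_J)$ whenever $J$ and $J\cup\{k\}$ are both acyclic or both non-acyclic. Subsets of acyclic sets are acyclic, and supersets of non-acyclic sets are non-acyclic. It follows that $Q'(g_J)=0$ for every acyclic $J$, and that $Q'(g_J)=Q'(g_E)$ for every other $J$. By Lemma~\ref{euler}, $Q'=-Q'(g_E)\,Q$. Thus the face spans the hyperplane $Q=0$.
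\end{proof}

\begin{remark}\label{gale}
For great circles, the result can be stated in terms of polytopes. Take a simplicial $d$-polytope with vertex set $E$ and $\#E=d+4$. After a small perturbation, its Gale transform consists of vectors of $\mathbb R^3$ in general position. For non-empty $J$, the set $E\setminus J$ is the vertex set of a face exactly when $J$ is not acyclic ([Z, Lecture 6]).

Put $q(I(C))=s(C)-1$ and $q(\emptyset)=q(E)=1$, and put $q(I)=0$ for all other $I$. The proof of Lemma~\ref{euler} shows that $\sum_{I\subset G}q(I)$ is $1$ if $G$ is a proper face, possibly empty, and is $0$ otherwise. By M\"obius inversion, $(*)$ becomes
\[
\sum_{I\subset E}\Bigl(\ \sum_{G\subset I,\ G\text{ a proper face}}(-1)^{\#(I\setminus G)}\Bigr)S(I)\ge0 .
\]
So every simplicial $d$-polytope with $d+4$ vertices gives a facet of $H_{d+3}$.
\end{remark}

\begin{example}\label{ex}
(a) Four vectors with a positive linear relation give monogamy of mutual information.

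(b) Place $v_1,\dots,v_{2m+1}$ at the vertices of a regular polygon on a northern circle of latitude, and place $v_0$ at the south pole. Then $J$ is non-acyclic exactly when $0\in J$ and $J\setminus\{0\}$ is not contained in $m+1$ consecutive vertices. Comparing values on the $g_J$, we find that $(*)$ is the cyclic inequality of [BNOSSW]:
\[
\sum_{i\bmod (2m+1)}S(i,\dots,i+m)\ \ge\sum_{i\bmod (2m+1)}S(i+1,\dots,i+m)+S(1,\dots,2m+1).
\]

(c) Let $v_j=(-1)^j(1,j,j^2)$ for $1\le j\le6$. Four of these vectors have a positive linear relation exactly when the parities of their indices alternate. These quadruples are
\[
1234,\quad 2345,\quad 3456,\quad 1456,\quad 1256,\quad 1236,
\]
the complements of the edges of a hexagon. By Remark~\ref{gale}, $(*)$ is
\[
2S(135)+\sum_{i\bmod 6}S(i,i+1,i+3)\ \ge\ \sum_{ij\text{ a diagonal}}S(ij).
\]
This is the five-party member of the projective plane family of [CSWZ].
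\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
(1) follows from Theorems~\ref{valid} and~\ref{facet}.

(2) For vectors in general position, call a set of four indices \emph{positive} if the corresponding vectors have a linear relation with positive coefficients. Such a set is not acyclic, while all its non-empty proper subsets are.

Suppose that every pair of indices is contained in a positive set. Then $(*)$ is not a lift. Indeed, if it were a lift along $\pi$, then $Q(g_J)$ would depend only on $\pi(J)$. Choose $i\ne j$ with $\pi(i)=\pi(j)$, and a positive set $J$ containing both. Then $\pi(J)=\pi(J\setminus\{j\})$, whereas $Q(g_J)=-1$ and $Q(g_{J\setminus\{j\}})=0$.

We construct such configurations of $n=N+1$ vectors by induction on $n\ge6$. Example~\ref{ex}~(c) is one for $n=6$. Let $v_1,\dots,v_n$ be such a configuration of unit vectors. A positive set divides the sphere into four geodesic triangles. Inserting the other vectors one at a time, we obtain a geodesic triangulation with vertices $v_1,\dots,v_n$ and with $2n-4>n$ triangles. By general position, no $-v_j$ lies on an edge. So some closed triangle $\tau$ contains none of the $-v_j$.

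Choose $v_0$ so that $-v_0$ lies in the interior of $\tau$ and $v_0,\dots,v_n$ are in general position. For each $j\ge1$, the shorter arc from $-v_0$ to $-v_j$ meets a side $v_kv_l$ of $\tau$. This gives a relation
\[
\alpha v_0+\beta v_j+\beta'v_k+\beta''v_l=0,\qquad \alpha,\beta>0,\quad\beta',\beta''\ge0 .
\]
By general position, the four indices are distinct and all four coefficients are positive. So $\{0,j\}$ lies in a positive set, and the induction is complete.

For $N=2$ and $N=3$, subadditivity and monogamy are facets which are not lifts. For $N=4$, all facets are lifts by [BNOSSW].

(3) Identify the affine plane with the open upper hemisphere by central projection, and fix $0<\epsilon<1/12$. Take the following $6k-1$ lines:
\[
x=a\pm\epsilon\quad(1\le a\le k),\qquad y=b\pm\epsilon\quad(1\le b\le k),\qquad x+y=c\quad(2\le c\le 2k).
\]
For the first two kinds, choose the side which contains the line $x=a$, respectively $y=b$. For the diagonal lines, choose the upper side. The vectors of the first $4k$ lines are
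\[
(1,0,\epsilon-a),\quad(-1,0,\epsilon+a),\quad(0,1,\epsilon-b),\quad(0,-1,\epsilon+b).
\]
Since $k\ge2$, they positively span $\mathbb R^3$. This property is stable under perturbation, and it implies that $E$ is not acyclic.

Let $B_{ab}$ be the box $|x-a|,|y-b|\le3\epsilon$. Add lines which miss all the boxes until there are $N+1$ lines, and perturb all the lines slightly into general position. The chosen sides of the four lines near $x=a\pm\epsilon$ and $y=b\pm\epsilon$ intersect in a small quadrilateral $K_{ab}\subset B_{ab}$. The only other line which meets $B_{ab}$ is the diagonal with $c=a+b$, and it crosses all four of them inside $B_{ab}$.

Reroute this diagonal inside $B_{ab}$ so that it passes either above the upper right corner or below the lower left corner of $K_{ab}$, still crossing each of the four lines once. (This is the usual way to produce many pseudoline arrangements; cf.\ [M, \S6.2].) The $k^2$ choices are independent, and each set of choices gives a totally cyclic arrangement.

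Let $J_{ab}$ consist of the four lines bounding $K_{ab}$ and the diagonal with $c=a+b$. This set is acyclic if and only if the diagonal passes below $K_{ab}$. By Lemma~\ref{euler}, the values $Q(g_{J_{ab}})$ recover all the choices. Since $Q(g_E)=-1$ in every case, no two of these $2^{k^2}$ linear forms are proportional. So they define distinct facets.
\end{proof}

\begin{remark}
The inequality in Remark~\ref{gale} makes sense for any simplicial $(d-1)$-sphere with $d+4$ vertices. Our proof of its validity uses the projective plane in Lemma~\ref{surgery}, to single out the outer region. We do not know whether it holds for spheres which do not come from an arrangement.
\end{remark}

\end{document}
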